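\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{MSR Codes with Small Sub-packetization for Any Repair Degree:\\ A Short Proof with Field Size about $4n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k,\ell)$ minimum storage regenerating (MSR) code with repair degree $d$ stores $\ell$ symbols of $\Fq$ on each of $n$ nodes. Any $k$ nodes determine the data, and any $d$ nodes can rebuild another node by sending $\ell/s$ symbols each, where $s=d-k+1$.
Li, Wang, Hu and Ye proved that, for all $k<d<n$ and over fields of size linear in $n$, there are optimal-access MSR codes with $\ell=s^{\lceil n/s\rceil}$ and MSR codes with $\ell=s^{\lceil n/(s+1)\rceil}$.
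Their proof reduces the MDS property to local determinant conditions by block elimination, and then meets these conditions with the Combinatorial Nullstellensatz.

We give one short proof of both results.
The field elements are given by a formula, for which the local conditions follow by comparing a matrix with its transpose.
The block elimination is replaced by a few lines about commuting families of operators.
The proof also improves the theorem: the required field size drops from more than $ns$ to about $4n$, for every $s$.
\end{abstract}

\section{Introduction}\label{sect:intro}

An $(n,k,\ell)$ MDS array code is a linear space of codewords $(C_0,\dots,C_{n-1})\in(\Fq^\ell)^n$, of dimension $k\ell$, in which any $k$ of the \emph{nodes} $C_i$ determine the others. The number $\ell$ is its \emph{sub-packetization}.
Suppose that one node is lost and is to be rebuilt from $d$ \emph{helper nodes}, where $k<d<n$. Put
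\[
r=n-k,\qquad s=d-k+1,
\]
so that $2\le s\le r$.
By the cut-set bound of Dimakis \emph{et al.}~\cite{Dimakis10}, the helpers must send at least $d\ell/s$ symbols in total.
The code is an \emph{MSR code with repair degree $d$} if every node can be rebuilt from every set of $d$ other nodes, each sending $\ell/s$ symbols.
A repair has \emph{optimal access} if each helper reads only the $\ell/s$ symbols that it sends.
One wants such codes with both $\ell$ and $q$ small.

\subsection{Previous results and their proofs}

The product-matrix codes of Rashmi \emph{et al.}~\cite{Rashmi11} cover the low-rate range $d\ge 2k-2$.
Ye and Barg~\cite{Ye16} gave explicit codes for all parameters with $\ell=s^n$.
Optimal-access codes with $\ell=s^{\lceil n/s\rceil}$ were obtained over large fields in~\cite{Rawat16}. Over fields of linear size they were obtained for $d=n-1$ in~\cite{Ye16a,Sasid16,Li18} and for $s\le4$ in~\cite{Vajha21}.
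See~\cite{Balaji22} for the corresponding lower bound and its hypotheses.
The smaller exponent available without optimal access appears in~\cite{Wang16} for the repair of systematic nodes with $d=n-1$, and in~\cite{WLHY23} for $s=2$.

Li, Wang, Hu and Ye~\cite{LWHY} reached both $s^{\lceil n/s\rceil}$ (with optimal access) and $s^{\lceil n/(s+1)\rceil}$ for all $d$, over fields of linear size.
They split the nodes into groups of size $s$ or $s+1$ and argue in two steps.
The first step reduces the \emph{global constraints}, which express the MDS property, to \emph{local constraints} inside the groups. It uses an explicit elimination matrix, a count of the roots of the determinant of a polynomial matrix, and permutation matrices that carry the elimination from one group to another.
The second step applies the Combinatorial Nullstellensatz to the product of all local determinants of a group. A further argument, which counts primitive elements, improves the field size when $n$ is large in terms of $s$.

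We know of no other proof of their theorem.
Their framework has been adapted to cooperative and rack-aware repair~\cite{ZLH24,ZWC25}, and their field sizes are still the ones quoted in the recent comparisons of~\cite{LTS26,WML26}.
Table~\ref{tab:cmp} lists the closest results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\multicolumn{4}{|c|}{Optimal-access}\\
\hline
Codes & $\ell$ & Field size & Restrictions\\
\hline
\cite{Vajha21} & $s^{n/s}$ & $q\ge 3n+2$ & $s=2$, $q$ even\\
\cite{Vajha21} & $s^{n/s}$ & $q\ge 18n/s+2$ & $s\in\{3,4\}$, $q$ even\\
\cite{LWHY} & $s^{n/s}$ & $q\ge ns+(s-1)2^{s-2}$ & \\
\cite{LWHY} & $s^{n/s}$ & $q>ns$ & $n$ large in terms of $s$\\
Theorem~\ref{thm:main} & $s^{n/s}$ & $q>4n-4n/s$ & \\
\hline
\hline
\multicolumn{4}{|c|}{Not optimal-access}\\
\hline
\cite{LTS26} & $s^{n/2}$ & $q>ns/2$ & $\gcd(s,q-1)=1$\\
\cite{LWHY} & $s^{n/(s+1)}$ & $q\ge ns+s2^{s-1}$ & \\
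\cite{LWHY} & $s^{n/(s+1)}$ & $q>ns$ & $n$ large in terms of $s$\\
Theorem~\ref{thm:main} & $s^{n/(s+1)}$ & $q>4n-6n/(s+1)$ & \\
\hline
\end{tabular}
\caption{MSR codes with $s=d-k+1$. In each row, $n$ is first rounded up so that the exponent in $\ell$ is an integer.}
\label{tab:cmp}
\end{table}

\subsection{Our contribution and key ideas}

We prove the theorem of~\cite{LWHY} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $1\le k<d<n$, $s=d-k+1$ and $m\in\{s,s+1\}$. For every prime power
\[
q>2(m+s-2)\lceil n/m\rceil,
\]
the explicit code of Section~\ref{sect:cons} is an $(n,k,s^{\lceil n/m\rceil})$ MSR code over $\Fq$ with repair degree $d$.
If $m=s$, every node is repaired with optimal access. If $m=s+1$, this holds for every node $C_i$ with $i\not\equiv s\pmod{s+1}$.
\end{theorem}

The field sizes in~\cite{LWHY} are stated for $m\mid n$, and other lengths are derived there from a longer code.
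Since $ms-2(m+s-2)=(m-2)(s-2)\ge0$, our condition holds whenever $m\mid n$ and $q>ns$.
Theorem~\ref{thm:main} therefore covers every set of parameters and every field covered there.

The proof uses only linear algebra and rests on two lemmas.
Lemma~\ref{lemma:local} settles the local constraints. We attach the field elements $\alpha^{2(b+j)}$ and $\alpha^{2(b+j)+1}$ to each pair $\{b,j\}$ of nodes in a group, where $\alpha$ is any primitive element.
Each local system then becomes $P+DQ=0$, with $P,Q$ alternating and $D$ diagonal with distinct entries, and this forces $P=Q=0$.
Lemma~\ref{lemma:glue} passes from local to global. It holds for arbitrary operators, so it gives the MDS property and the repair property together.
No determinant is expanded, and no field element has to be searched for.

Several ingredients come from earlier work.
The shape of the codes (see Remark~\ref{remark:same}), the plan of reducing global constraints to local ones, and the view of repair as erasure decoding of a smaller code are taken from~\cite{LWHY}.
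Reusing field elements within a group, and giving the two elements of a pair a fixed ratio, both appear in~\cite{Vajha21} for $s\le4$.
The step from $P+DQ=0$ to $P=Q=0$ is the data recovery argument for product-matrix codes~\cite{Rashmi11}; see~\cite{Duursma21} for its skew-symmetric form.
Lemma~\ref{lemma:glue} is \cite[Lemma 14]{Ye16} when all its parts have size one, and \cite[Lemma 1]{LTS26} when they have size at most two.
We were led to our field elements by an analogy with the freeness of the Shi arrangement~\cite{Ath98}.
What is new, as far as we know, is this choice of elements, its link to the product-matrix argument, and the proof of Lemma~\ref{lemma:glue} for parts of any size. None of the cited results is assumed below.

Section~\ref{sect:prelim} sets up the operators and states the lemmas. Section~\ref{sect:code} builds both codes and proves Theorem~\ref{thm:main}. The two main lemmas are proved in Appendices~\ref{sect:proof_local} and~\ref{sect:proof_glue}.

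\section{Preliminaries}\label{sect:prelim}

Write $[t]=\{0,1,\dots,t-1\}$. Fix the parameters of Theorem~\ref{thm:main} and put
\[
\bar n=\lceil n/m\rceil,\qquad \ell=s^{\bar n},\qquad w=2(m+s-2).
\]
Let $\alpha$ be any primitive element of $\Fq$. Its order is $q-1\ge\bar nw\ge 2m$.

For $b\in[m]$ and $j\in[s+1]\setminus\{b\}$, define
\begin{equation}\label{eq:lambda}
\lambda_{b,j}=
\begin{cases}
\alpha^{2(b+j)} & \text{if } b<j<m,\\
\alpha^{2(b+j)+1} & \text{if } j<b,\\
\alpha^{\max(4b,1)} & \text{if } j=m.
\end{cases}
\end{equation}
The last case occurs only when $m=s$. For $a\in[\bar n]$, let $\Lambda_a$ be the set of all the elements $\alpha^{aw}\lambda_{b,j}$.

\begin{lemma}\label{lemma:distinct}
The sets $\Lambda_0,\dots,\Lambda_{\bar n-1}$ are pairwise disjoint. For each $j\in[s+1]$, the elements \eqref{eq:lambda} that have $j$ as one of their two indices are pairwise distinct.
\end{lemma}

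\begin{proof}
The exponents in \eqref{eq:lambda} lie in a range of $w$ consecutive integers, namely $1,\dots,4s-4$ if $m=s$ and $2,\dots,4s-1$ if $m=s+1$.
As $\bar nw\le q-1$, the first claim follows, and for the second it is enough to compare exponents.
If $j<m$, these are $2(b+j)$ and $2(b+j)+1$ for $b\in[m]\setminus\{j\}$, together with one of $4j,4j+1$ when $m=s$.
If $j=m$, they are $1,4,8,\dots,4s-4$. Neither list has a repetition.
\end{proof}

Let $e_0,\dots,e_s$ be the standard basis of $\Fq^{s+1}$, and consider the $s$-dimensional space
\[
V=\{x\in\Fq^{s+1}: x_0+x_1+\dots+x_s=0\}.
\]
For each $b$, the vectors $e_j-e_b$ with $j\ne b$ form a basis of $V$, in which $x$ has the coordinates $(x_j)_{j\ne b}$.
For $b\in[m]$, define the \emph{kernel operator} $K_b:V\to V$ by
\[
K_b(e_j-e_b)=\lambda_{b,j}(e_j-e_b),\qquad j\in[s+1]\setminus\{b\}.
\]
For $x\in V$ and $u\ge0$ we then have
\begin{equation}\label{eq:power}
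(K_b^ux)_j=\lambda_{b,j}^u\,x_j\quad(j\ne b),\qquad\qquad
(K_b^ux)_b=-\sum_{j\ne b}\lambda_{b,j}^u\,x_j .
\end{equation}

\begin{remark}\label{remark:same}
Identify $V$ with $\Fq^s$ by deleting the last coordinate. Up to sign and order, the vectors $(e_j-e_b)\otimes(1,\lambda_{b,j},\dots,\lambda_{b,j}^{r-1})^\top$ are then the columns of the $b$th kernel matrix of~\cite{LWHY}.
So our codes differ from theirs only in the choice of field elements and in a change of basis inside each node.
\end{remark}

Let $(A_i)_{i\in\cI}$ be a family of $t$ linear operators on a finite-dimensional space $W$. We call it \emph{regular} if the block Vandermonde map
\[
W^{\cI}\to W^t,\qquad (c_i)_{i\in\cI}\mapsto\Big(\sum_{i\in\cI}A_i^uc_i\Big)_{u\in[t]}
\]
is injective, or equivalently bijective.
A family with at most one member is regular.
A regular family stays regular if all its members are multiplied by the same nonzero scalar, which only rescales the $t$ outputs. It also stays regular if all its members are tensored with the identity of another space, which tensors the map with that identity.

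The next two lemmas are proved in Appendices~\ref{sect:proof_local} and~\ref{sect:proof_glue}.

\begin{lemma}\label{lemma:local}
For every $B\subseteq[m]$, the family $(K_b)_{b\in B}$ is regular.
\end{lemma}

\begin{lemma}\label{lemma:glue}
Let a finite family of operators on $W$ be partitioned into regular subfamilies. Suppose that $A_iA_j=A_jA_i$ and that $A_i-A_j$ is invertible whenever $A_i$ and $A_j$ lie in different parts. Then the whole family is regular.
\end{lemma}

\section{MSR codes with sub-packetization \texorpdfstring{$s^{\lceil n/s\rceil}$ and $s^{\lceil n/(s+1)\rceil}$}{}}\label{sect:code}

We treat the group sizes $m=s$ and $m=s+1$ together.
Write the index of a node as $am+b$, with $a\in[\bar n]$ and $b\in[m]$, and say that the node belongs to group $a$.
The last group may be incomplete.

\subsection{Construction}\label{sect:cons}

For $G\subseteq[\bar n]$, let $W_G$ be the tensor product of copies of $V$ indexed by $G$, with $W_\emptyset=\Fq$.
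Since $V\subseteq\Fq^{s+1}$, an element of $W_G$ is an array indexed by $[s+1]^G$.
The map $x\mapsto(x_0,\dots,x_{s-1})$ is an isomorphism $V\to\Fq^s$, so the $s^{|G|}$ entries indexed by $[s]^G$ are coordinates on $W_G$.
We always store and transmit an element of $W_G$ as the list of these entries.

Each node holds an element of $W_{[\bar n]}$, that is, $\ell$ symbols.
Let $A_{am+b}$ act as $\alpha^{aw}K_b$ on the tensor factor with index $a$, and as the identity on the other factors.
We use the same symbol for this operator on every $W_G$ with $a\in G$.
The code is
\begin{equation}\label{eq:code}
\cC=\Big\{(C_0,\dots,C_{n-1})\in (W_{[\bar n]})^n:\ \sum_{i\in[n]}A_i^uC_i=0\ \text{ for all } u\in[r]\Big\}.
\end{equation}

\subsection{MDS property: from local constraints to global constraints}

\begin{lemma}\label{lemma:global}
Let $G\subseteq[\bar n]$. Take the operators $A_i$ of any set of nodes from the groups in $G$, together with the multiplications by any distinct scalars outside $\bigcup_{g\in G}\Lambda_g$. This family of operators on $W_G$ is regular.
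\end{lemma}

\begin{proof}
Make one part for each group and one for each scalar. The parts of the first kind are regular by Lemma~\ref{lemma:local}, and the others have one member.
Now take two operators from different parts.
Both are diagonalizable, and either one is a scalar or they act on different tensor factors. Hence they have a common eigenbasis.
They share no eigenvalue, because the eigenvalues from group $g$ lie in $\Lambda_g$ and these sets are disjoint by Lemma~\ref{lemma:distinct}.
So they commute and their difference is invertible, and Lemma~\ref{lemma:glue} applies.
\end{proof}

Take $G=[\bar n]$ and no scalars. The lemma says that any $r$ of the operators $A_i$ form a regular family.
Thus arbitrary values of any $k$ nodes extend to exactly one solution of \eqref{eq:code}, and $\cC$ is an $(n,k,\ell)$ MDS array code.

\subsection{Repair scheme}

Suppose that node $f=am+b$ is lost, and let $G=[\bar n]\setminus\{a\}$.
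For $j\in[s+1]$, let $R_j:W_{[\bar n]}\to W_G$ apply the functional $x\mapsto x_j$ to the factor with index $a$.
In terms of arrays, $R_jC$ is the slice of $C$ on which the $a$th index equals $j$.

Each of the $d$ helpers sends $\bar C_i=R_bC_i$, which is $\ell/s$ symbols.
If $b<s$, these are among its stored symbols, so the repair has optimal access. When $m=s$ this is always the case.

To recover $C_f$, apply $R_b$ to the equations in \eqref{eq:code}. We have $R_bA_i^u=A_i^uR_b$ for nodes outside group $a$, while for nodes in group $a$ we use \eqref{eq:power}. This gives, for all $u\in[r]$,
\begin{equation}\label{eq:repair}
\sum_{j\in[s+1]\setminus\{b\}}(\alpha^{aw}\lambda_{b,j})^u\,(-R_jC_f)
\;+\sum_{\substack{h\in[m]\setminus\{b\}\\ am+h<n}}(\alpha^{aw}\lambda_{h,b})^u\,\bar C_{am+h}
\;+\sum_{i\text{ not in group }a}A_i^u\,\bar C_i=0 .
\end{equation}
The unknowns are the $s$ vectors $-R_jC_f$ and the vectors $\bar C_i$ of the $n-1-d$ surviving nodes that are not helpers. Their number is $s+n-1-d=r$.
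By Lemma~\ref{lemma:distinct}, the scalars $\alpha^{aw}\lambda_{b,j}$ and $\alpha^{aw}\lambda_{h,b}$ are all distinct and lie outside $\bigcup_{g\in G}\Lambda_g$.
By Lemma~\ref{lemma:global}, the $r$ operators attached to the unknowns form a regular family, so \eqref{eq:repair} determines the unknowns.
Finally, $x\mapsto(x_j)_{j\ne b}$ is an isomorphism $V\to\Fq^s$, so the slices $R_jC_f$ with $j\ne b$ determine $C_f$.
This proves Theorem~\ref{thm:main}. \qed

\subsection{A small example}

Take $(n,k,d)=(6,2,4)$ and $m=s=3$, the parameters illustrated over $\mathbb F_{32}$ in~\cite{LWHY}.
Here $\bar n=2$, $\ell=9$ and $w=8$, so we may use $q=17$ and $\alpha=3$. Formula \eqref{eq:lambda} gives
\[
(\lambda_{b,j})=
\begin{bmatrix}
\cdot&\alpha^2&\alpha^4&\alpha\\
\alpha^3&\cdot&\alpha^6&\alpha^4\\
\alpha^5&\alpha^7&\cdot&\alpha^8
\end{bmatrix}
=
\begin{bmatrix}
\cdot&9&13&3\\
10&\cdot&15&13\\
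5&11&\cdot&16
\end{bmatrix}.
\]
In the coordinates $(x_0,x_1,x_2)$ on $V$,
\[
K_0=\begin{bmatrix}3&11&7\\0&9&0\\0&0&13\end{bmatrix},\qquad
K_1=\begin{bmatrix}10&0&0\\3&13&15\\0&0&15\end{bmatrix},\qquad
K_2=\begin{bmatrix}5&0&0\\0&11&0\\11&5&16\end{bmatrix}.
\]
Since $\alpha^8=-1$, the six operators are $A_b=K_b\otimes\bI_3$ and $A_{3+b}=-\bI_3\otimes K_b$ for $b\in[3]$.
If $C_0$ is lost, then \eqref{eq:repair} reads
\[
-(9^uR_1+13^uR_2+3^uR_3)C_0+10^u\bar C_1+5^u\bar C_2+\sum_{h\in[3]}(-K_h)^u\,\bar C_{3+h}=0,\qquad u\in[4].
\]
Any four helpers send three stored symbols each. The system then determines the three slices of $C_0$ and the one missing $\bar C_i$.

\appendix

\section{Proof of Lemma~\ref{lemma:local}}\label{sect:proof_local}

Let $t=|B|$, and suppose that vectors $c_b\in V$ satisfy
\begin{equation}\label{eq:localsys}
\sum_{b\in B}K_b^uc_b=0,\qquad u\in[t].
\end{equation}
Write $c_{b,j}$ for the $j$th coordinate of $c_b$. It is enough to show that $c_{b,j}=0$ whenever $j\ne b$.

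First let $j\in[s+1]\setminus B$. By \eqref{eq:power}, coordinate $j$ of \eqref{eq:localsys} is $\sum_{b\in B}\lambda_{b,j}^uc_{b,j}=0$ for $u\in[t]$.
This is a Vandermonde system whose $t$ points are distinct by Lemma~\ref{lemma:distinct}. So $c_{b,j}=0$ for all $b\in B$ and $j\notin B$.

Now let $j\in B$. By \eqref{eq:power} and the previous step, coordinate $j$ of \eqref{eq:localsys} is
\begin{equation}\label{eq:inside}
\sum_{b\in B\setminus\{j\}}\big(\lambda_{b,j}^u\,c_{b,j}-\lambda_{j,b}^u\,c_{j,b}\big)=0,\qquad u\in[t].
\end{equation}
Recall that a matrix $X$ is \emph{alternating} if $X^\top=-X$ and its diagonal is zero. Equivalently, $y^\top Xy=0$ for all $y$, so $TXT^\top$ is then alternating for every $T$, in every characteristic.
Put the remaining unknowns into two alternating $B\times B$ matrices $X,Y$ by setting
\[
X_{b,j}=c_{b,j}\quad\text{for } b<j,\qquad\qquad Y_{b,j}=c_{b,j}\quad\text{for } b>j.
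\]
Divide \eqref{eq:inside} by $\alpha^{2ju}$. By \eqref{eq:lambda}, the term with index $b$ becomes $\alpha^{2bu}(c_{b,j}-\alpha^uc_{j,b})$ if $b<j$, and $\alpha^{2bu}(\alpha^uc_{b,j}-c_{j,b})$ if $b>j$.
In both cases it equals $\alpha^{2bu}(X_{b,j}+\alpha^uY_{b,j})$. Hence
\[
TX+DTY=0,\qquad\text{where}\quad T=(\alpha^{2bu})_{u\in[t],\,b\in B},\quad D=\diag(1,\alpha,\dots,\alpha^{t-1}).
\]
As $\alpha$ has order at least $2m$, the Vandermonde matrix $T$ is invertible and the diagonal entries of $D$ are distinct.

The alternating matrices $P=TXT^\top$ and $Q=TYT^\top$ satisfy $P+DQ=0$.
Adding the $(u,v)$ and $(v,u)$ entries of this equation gives $(\alpha^u-\alpha^v)Q_{u,v}=0$.
So $Q$ vanishes off its diagonal as well as on it. Thus $Q=0$, then $P=0$, and therefore $X=Y=0$. \qed

\section{Proof of Lemma~\ref{lemma:glue}}\label{sect:proof_glue}

By induction on the number of parts, we may assume that there are two, $(A_i)_{i\in\cI}$ and $(A_j)_{j\in\cJ}$, of sizes $t,t'\ge1$. Below, $i$ ranges over $\cI$ and $j$ over $\cJ$.
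After changing the signs of the $c_j$, we must show that
\begin{equation}\label{eq:hyp}
\sum_iA_i^uc_i=\sum_jA_j^uc_j,\qquad u\in[t+t'],
\end{equation}
forces all $c_i$ and $c_j$ to be zero.

The block Vandermonde map of $\cJ$ is onto, so for each $i$ there are vectors $y_{i,j}\in W$ with
\begin{equation}\label{eq:rows}
\sum_jA_j^v\,y_{i,j}=A_i^vc_i,\qquad v\in[t'].
\end{equation}
For $0\le u\le t$ and $v\in[t']$, commutativity, \eqref{eq:rows} and \eqref{eq:hyp} give
\[
\sum_jA_j^v\Big(\sum_iA_i^u\,y_{i,j}\Big)=\sum_iA_i^{u+v}c_i=\sum_jA_j^v\big(A_j^uc_j\big).
\]
The same map is injective, so for each $j$,
\begin{equation}\label{eq:cols}
\sum_iA_i^u\,y_{i,j}=A_j^uc_j,\qquad 0\le u\le t.
\end{equation}
Subtract $A_j$ times the $u$th equation in \eqref{eq:cols} from the $(u+1)$th. Using commutativity again, we get
\[
\sum_iA_i^u\,(A_i-A_j)\,y_{i,j}=0,\qquad u\in[t].
\]
Since $(A_i)_{i\in\cI}$ is regular, $(A_i-A_j)y_{i,j}=0$. Since $A_i-A_j$ is invertible, $y_{i,j}=0$ for all $i,j$.
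Now \eqref{eq:rows} with $v=0$ gives $c_i=0$, and \eqref{eq:cols} with $u=0$ gives $c_j=0$. \qed

\end{document}
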